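\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bE}{\mathbb E}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\Kb}{{\overline K}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

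\begin{document}

\title{Euclidean minima after inverting few primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of $S$-integers in a number field $K$ is norm-Euclidean as soon as its Euclidean minimum is less than $1$. O'Meara showed that this can always be arranged with a finite set $S$, and the classical construction inverts the primes up to $\sqrt{D_K}$. We combine the dynamical approach of Cerri and Shapira--Wang with Fourier analysis to prove the following, uniformly over all number fields.\\
(1) It suffices to invert $O(\log D_K)$ primes. This is unconditional, and optimal up to the constant.\\
(2) It suffices to invert the rational primes up to $C(\log D_K\log\log D_K)^2$ under GRH, and up to $C(\log D_K)^{32}$ by the recent zero-free half-plane of Cureton and Thorner.\\
In both cases the top of the Euclidean spectrum is determined exactly.
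\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background}

Let $K\ne\bQ$ be a number field of degree $d$ and absolute discriminant $D_K$. For a finite set $S$ of prime ideals of $\cO_K$, let $\cO_S$ be the ring of elements of $K$ that are integral outside $S$. The $S$-norm is given by $N_S(0)=0$ and
\[N_S(x)=\prod_{\fp\notin S}(N\fp)^{v_\fp(x)},\qquad x\in K^\times.\]
The ring $\cO_S$ is called norm-Euclidean if $N_S$ is a Euclidean function on it.

\begin{definition}
For $x\in K$ put $m_S(x)=\min_{y\in x+\cO_S}N_S(y)$. The {\bf Euclidean spectrum} of $\cO_S$ is $\Spec_S(K)=m_S(K)$, and its supremum $M_S(K)$ is the {\bf Euclidean minimum}.
\end{definition}

Thus $\cO_S$ is norm-Euclidean if and only if $m_S(x)<1$ for all $x\in K$. The classical case $S=\emptyset$ is surveyed in \cite{Lem95}. Cerri \cite{C06} discovered that in unit rank at least $2$ the minimum is governed by Berend's rigidity theorem \cite{Be83}, and deduced that it is rational. Shapira and Wang \cite{SW14} proved that it is isolated and computable for every field of unit rank at least $3$. For non-CM fields of unit rank at least $2$ they also bounded the denominators of the extremal points, by a triple exponential. McGown \cite{M15} extended the rationality theorem to $S$-integers. These results do not say when the minimum is less than $1$.

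By a theorem of O'Meara \cite{OM65}, every $K$ has a set $S$ for which $\cO_S$ is norm-Euclidean. The standard way to produce one is the pigeonhole argument of Hurwitz, developed by Lenstra \cite{Len77a}: it is enough that $\cO_S$ contain more than $\sqrt{D_K}$ integers of $K$ whose differences are $S$-units. Taking $0,1,2,\dots$ shows that one may invert the rational primes up to $\sqrt{D_K}$. Explicit sets for imaginary quadratic fields are given in \cite{HMM22}. In a fixed degree the pigeonhole method needs $\gg_d\sqrt{D_K}$ such integers. They are distinct modulo every prime outside $S$, so $S$ has to contain all primes of norm up to that size.

Unique factorization is far cheaper. The class group is generated by $O(\log D_K)$ primes, and under GRH by the primes of norm $O(\log^2D_K)$ \cite{Ba90}. Under GRH these primes also make $\cO_S$ Euclidean for \emph{some} function, provided it has infinitely many units \cite{W73,Len77b}. For the norm itself, the following questions arise.
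\begin{enumerate}
\item\label{q1} How many primes must be inverted to make $\cO_S$ norm-Euclidean?
\item\label{q2} How large must these primes be?
\item\label{q3} What are $M_S(K)$ and the next values of the spectrum, and where are they attained?
\end{enumerate}
We know of no earlier general answer to \eqref{q1} or \eqref{q2} that is smaller than a power of $D_K$.

\subsection{Statement of main results}

The {\bf denominator} of $x\in K\setminus\cO_S$ is the ideal
\[\fq_S(x)=\prod_{\fp\notin S}\fp^{\max(0,-v_\fp(x))}.\]
All elements of $x+\cO_S$ have the same denominator, so
\begin{equation}\label{trivial}m_S(x)\ge 1/N\fq_S(x).\end{equation}

\begin{definition}
Let $T>1$. The set $S$ is {\bf $T$-saturated} if equality holds in \eqref{trivial} whenever $m_S(x)\ge1/T$.
\end{definition}

If $S$ is $T$-saturated, then $\cO_S$ is norm-Euclidean, and
\begin{equation}\label{spectrum}
\Spec_S(K)\cap[1/T,\infty)=\{1/N\fq:\ \fq\text{ prime to }S,\ 1<N\fq\le T\}.
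\end{equation}
Each of these values $1/q$ is taken exactly at the points whose denominator has norm $q$. In particular, let $p_S$ be the least norm of a prime outside $S$. If $p_S<T$, then $M_S(K)=1/p_S$, and this value is isolated in the spectrum. So saturation also answers question \eqref{q3}.

Our first theorem says that logarithmically many primes, chosen at random, are enough. Let $S_0$ consist of the primes above $2$ and one prime $\fp_0$ above an odd rational prime that splits completely in $K$.

\begin{theorem}\label{few}
There is an absolute constant $C$ with the following property. Let $T\ge D_K$ and $j\ge C\log T$. Then the $j$-tuples of prime ideals $(\fp_1,\dots,\fp_j)$ for which $S_0\cup\{\fp_1,\dots,\fp_j\}$ is $T$-saturated have lower density at least $1-1/T$.
\end{theorem}

Density refers to the tuples with all $N\fp_i\le X$, as $X\to\infty$. The theorem settles question \eqref{q1} up to a constant.

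\begin{corollary}\label{optimal}
There are absolute constants $C,c>0$ such that:
\begin{enumerate}
\item every $K$ has a set $S$ of at most $C\log D_K$ primes for which $\cO_S$ is norm-Euclidean, with $M_S(K)=1/p_S$;
\item for infinitely many $K$, no set of fewer than $c\log D_K$ primes makes $\cO_S$ norm-Euclidean.
\end{enumerate}
\end{corollary}

The fields in (2) have growing degree. For quadratic fields, genus theory shows that $\gg\log D_K/\log\log D_K$ primes can be necessary. A bound $o(\log D_K)$ in a fixed degree would imply the $\ell$-torsion conjecture for class groups in that degree, for every prime $\ell$.

For question \eqref{q2} we need information on zeros. For $\frac12\le\beta<1$, say that $K$ satisfies $\mathrm H(\beta)$ if none of its finite order Hecke $L$-functions vanishes in $\re s>\beta$. The case $\beta=\frac12$ is GRH.

\begin{theorem}\label{small}
Suppose that $K$ satisfies $\mathrm H(\beta)$, and let $T\ge D_K$. Put
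\begin{equation}\label{Y}
Y=\begin{cases}(A\log T\log\log T)^2&\text{if }\beta=\frac12,\\[2pt]
(A\log T)^{1/(1-\beta)}&\text{if }\beta>\frac12,\end{cases}
\end{equation}
where $A$ is sufficiently large in terms of $\beta$ alone. Then every $S$ that contains the primes above $2$ and the primes of norm at most $Y$ is $T$-saturated.
\end{theorem}

Following the proof of the quasi-Riemann hypothesis in \cite{OA26}, Cureton and Thorner \cite{CT26} have obtained $\mathrm H(\frac{31}{32})$ for every number field; see also Liu \cite{Liu26}. These are recent preprints, and we use them only for the first assertion of the next corollary.

\begin{corollary}\label{localize}
There is an absolute constant $C$ such that $\cO_K$ becomes norm-Euclidean when the rational primes up to $C(\log D_K)^{32}$ are inverted. Under GRH, the primes up to $C(\log D_K\log\log D_K)^2$ suffice.
\end{corollary}

Under GRH this is within a factor $(\log\log D_K)^2$ of Bach's bound for generating the class group. By genus theory again, the bound cannot be replaced by $o(\log D_K)$.

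As in \cite{C06,SW14}, the proofs start from the fact that a point with a large minimum has a unit orbit that avoids a neighbourhood of $0$ in a torus. Small denominators are handled by ray class groups. For Theorem \ref{few}, Berend's theorem leaves finitely many large denominators, and the main new step, Proposition \ref{random}, removes them all at once. Its proof combines the random subset products of Erd\H os and R\'enyi \cite{ER65} with a lacunary product in the manner of Riesz. For Theorem \ref{small}, a bilinear estimate of Vinogradov's type replaces rigidity. It gives an unconditional bound on denominators, Proposition \ref{denominators}, which is polynomial in $T$ in the case $\beta>\frac12$.

Theorem \ref{few} gives no bound for the norms of its primes. Neither theorem applies to $S=\emptyset$; in particular, we do not address the conjecture of Barnes and Swinnerton-Dyer on real quadratic fields.

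\section{Generalities}

\subsection{Notation in number fields}

Write $D=D_K$, and fix $T\ge D$. Numbered and implied constants are absolute unless indicated otherwise. Minkowski's bound gives $D\ge3$ and $2^d\le D^2$. Hence $d\ll\log D$, and any quantity $C^d$ with $C$ absolute is at most $T^{O(1)}$. Also $\zeta_K(2)\le\zeta(2)^d\le D^2$, so that
\begin{equation}\label{idealcount}\#\{\fa\subset\cO_K:0<N\fa\le X\}\le D^2X^2.\end{equation}
Every ideal class contains an ideal of norm at most $\sqrt D$, so the class number is at most $D^3$.

Let $\Kb=K\otimes_\bQ\bR$, and extend the embeddings $\sigma_1,\dots,\sigma_d$ of $K$ to $\Kb$. Put
\[\|y\|=\max_i|\sigma_iy|,\qquad |y|^2=\sum_i|\sigma_iy|^2,\qquad N(y)=\prod_i|\sigma_iy|.\]
Then $N(y)\le(|y|^2/d)^{d/2}\le\|y\|^d$. We use the volume attached to the Euclidean norm $|\cdot|$, for which $\cO_K$ has covolume $\sqrt D$. Orthonormal coordinates $y_1,\dots,y_d$ are given by $\sigma y$ at the real places and by $\sqrt2\re\sigma y$, $\sqrt2\im\sigma y$ at the complex places. They satisfy $\|y\|\le\max_k|y_k|\le\sqrt2\|y\|$.

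Let $\fd$ be the different and $\psi(y)=e^{2\pi i\Tr y}$. The characters of the torus $\Kb/\cO_K$ are $z\mapsto\psi(\xi z)$ with $\xi\in\fd^{-1}$. Taking norms shows that
\begin{equation}\label{gap}\|\xi\|\ge D^{-k/d}\qquad\text{for }0\ne\xi\in\fd^{-k}.\end{equation}

For a non-zero ideal $\fq\subset\cO_K$, put $G_\fq=(\cO_K/\fq)^\times$, and let $\Cl_\fq$ be the ray class group modulo $\fq$, with no condition at infinity. The sequence $G_\fq\to\Cl_\fq\to\Cl_K\to1$ is exact, so $|\Cl_\fq|\le D^3N\fq$.

\subsection{Relation with the group of $S$-units}

The function $m_S$ is invariant under translation by $\cO_S$ and under multiplication by $S$-units. By strong approximation, every class modulo $\cO_S$ has representatives whose valuations at the primes of $S$ are as large as we please.

\begin{lemma}\label{ray}
Let $x\in K\setminus\cO_S$ and $\fq=\fq_S(x)$. If the primes in $S$ generate $\Cl_\fq$, then $m_S(x)=1/N\fq$.
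\end{lemma}

\begin{proof}
Write $x\cO_K=\fa\fq^{-1}$, where the fractional ideal $\fa$ is prime to $\fq$. There is $\gamma\equiv1\pmod\fq$ such that $\gamma\fa$ is supported on $S$. Then $N_S(\gamma x)=1/N\fq$. The element $(\gamma-1)x$ is integral at the primes dividing $\fq$. At the other primes outside $S$, both $x$ and $\gamma x$ are integral. So $\gamma x\in x+\cO_S$, and \eqref{trivial} finishes the proof.
\end{proof}

Let $\Omega\subset\Kb/\cO_K$ be the image of $\{y\in\Kb:N(y)<1/T\}$. It is an open neighbourhood of $0$.

\begin{lemma}\label{avoid}
Let $x\in K$ be integral at the primes of $S$, with $m_S(x)\ge1/T$, and let $z$ be its image in $\Kb/\cO_K$. Then the annihilator of $z$ is $\fq=\fq_S(x)$. Moreover, $az\notin\Omega$ for every $a\in\cO_K$ that is congruent to an $S$-unit modulo $\fq\cO_S$.
\end{lemma}

\begin{proof}
The first assertion is clear. If $a\equiv\varepsilon$, then $ax-\varepsilon x\in\cO_S$, so $m_S(ax)=m_S(x)$. Any $y\in ax+\cO_K$ is integral at $S$. Therefore $N(y)\ge N_S(y)\ge1/T$.
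\end{proof}

\subsection{Reduction to a bounded set of frequencies}

We detect $\Omega$ with a trigonometric polynomial. The construction is of the kind used in linear programming bounds for packings \cite{CE03}, and it loses only a factor $C^d$.

Fix a smooth even function $\omega\ge0$ supported in $[-\frac12,\frac12]$ with $\int\omega^2=1$, and let $w=\widehat\omega$. Then $w$ is a real Schwartz function, $\int w^2=1$, and $w(t)\ge w(0)/2>0$ for $|t|\le\frac13$. Put $c_0=\int t^2w(t)^2\,dt$ and $c_1=w(0)^2/4$. For $r>0$ define
\[W_r(y)=\prod_{k=1}^dw(y_k/r)^2.\]
This function satisfies
\begin{equation}\label{W}
\int W_r=r^d,\qquad\int|y|^2W_r=c_0dr^{d+2},\qquad W_r(y)\ge c_1^d\ \text{ if }\|y\|\le r/5.
\end{equation}
The Fourier transform of $W_r$, or of any polynomial times $W_r$, is supported in $\|\xi\|\le1/r$.

Set
\[P=\sqrt{2c_0}\,T^{1/d},\qquad\Xi=\{\xi\in\fd^{-1}:0<\|\xi\|\le P\}.\]
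Let $R$ be the least power of $2$ with
\begin{equation}\label{R}R\ge4\qquad\text{and}\qquad R>1+2PD^{1/d},\end{equation}
and put $Z=R^d$. By \eqref{gap} and a comparison of volumes, $|\Xi|\le(1+2PD^{1/d})^d$. Thus, for some constant $C_0$,
\begin{equation}\label{Z}|\Xi|\le Z,\qquad16\le Z\le T^{C_0},\qquad d\le\log Z.\end{equation}

\begin{lemma}\label{test}
There are coefficients $c_\xi$ with $|c_\xi|\le3$ such that
\[\Phi(z)=\sum_{\xi\in\Xi}c_\xi\psi(\xi z)\]
is real-valued and satisfies $\Phi(z)\le-1$ for all $z\notin\Omega$.
\end{lemma}

\begin{proof}
Take $r=1/P$ and $f(y)=(2c_0dr^2-|y|^2)W_r(y)$. By \eqref{W}, $\int f>0$ and $\int|f|\le3\int f$. If $f(y)>0$, then $N(y)<(2c_0r^2)^{d/2}=1/T$. Hence $\sum_{a\in\cO_K}f(z+a)\le0$ for $z\notin\Omega$. By Poisson summation, this sum is a positive multiple of $1+\Phi(z)$, where $c_\xi=\widehat f(\xi)/\widehat f(0)$.
\end{proof}

\section{Inverting few primes}

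\subsection{Rigidity of actions by toral endomorphisms}

We need only the qualitative form of Berend's theorem.

\begin{theorem}[Berend \cite{Be83}]\label{berend}
Let $\Sigma$ be a commutative semigroup of endomorphisms of a torus. Assume that:
\begin{enumerate}
\item for some $\theta\in\Sigma$, every positive power of $\theta$ has an irreducible characteristic polynomial over $\bQ$;
\item every common eigenvector of $\Sigma$ has an eigenvalue of modulus greater than $1$ for some element of $\Sigma$;
\item $\Sigma$ contains two multiplicatively independent elements.
\end{enumerate}
Then every proper closed $\Sigma$-invariant subset of the torus is finite.
\end{theorem}

Let $\theta\in\cO_K$ generate a positive power of $\fp_0$, and let $\Sigma$ be the semigroup generated by $2$ and $\theta$. Its elements are $S_0$-units.

\begin{corollary}\label{finite}
The set $B=\{z\in\Kb/\cO_K:\Sigma z\cap\Omega=\emptyset\}$ is finite.
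\end{corollary}

\begin{proof}
The set $B$ is closed, is $\Sigma$-invariant, and does not contain $0$. Conditions (2) and (3) of Theorem \ref{berend} are clear. Suppose that $\theta^k$ lies in a proper subfield $L$. The prime $\fp_0\cap L$ splits completely in $K$, so $\theta^k$ is divisible by at least two primes of $K$. This is false, so condition (1) holds too.
\end{proof}

\subsection{Random multipliers}

In this subsection $\fq$ is an ideal prime to $2$, of norm $q>1$, and $z\in\Kb/\cO_K$ has annihilator $\fq$. The letters $u,u_0,u_1,\dots$ denote independent, uniformly distributed elements of $G_\fq$. Put
\[\kappa=\prod_{\fp\mid\fq}\bigl(1+5(N\fp)^{-1/2}\bigr),\qquad g(\xi)=N(\xi\fd+\fq)\quad(\xi\in\fd^{-1}).\]
The number $g(\xi)$ depends only on $\xi$ modulo $\fq\fd^{-1}$.

There are at most $d$ primes of any given norm, and at most $\log q$ primes divide $\fq$. Separating the primes of norm at most $(\log q)/d$ from the others gives $\sum_{\fp\mid\fq}(N\fp)^{-1/2}\le3\sqrt{d\log q}$. Therefore
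\begin{equation}\label{kappa}\log\kappa\le15\sqrt{d\log q}.\end{equation}

\begin{lemma}\label{ramanujan}
For $\xi\in\fd^{-1}$ we have $|\bE\,\psi(\xi uz)|\le(\kappa g(\xi)/q)^{1/2}$.
\end{lemma}

\begin{proof}
The additive character $a\mapsto\psi(\xi az)$ of $\cO_K$ is primitive modulo $\ff=\fq(\xi\fd+\fq)^{-1}$. Its mean over the units is the normalized Ramanujan sum $\mu(\ff)/|G_\ff|$. In absolute value this is at most $\kappa/N\ff=\kappa g(\xi)/q$. It is also at most $1$, and the lemma follows.
\end{proof}

The next lemma is a variant of the Schwartz--Zippel argument. The loss depends on the number of monomials and not on the degree, which is what allows $\fq$ to have many small prime factors.

\begin{lemma}\label{sparse}
Let $F(X_1,\dots,X_j)$ be a non-zero polynomial with coefficients in $\fd^{-1}$, of degree at most one in each variable, and with at most $\ell$ monomials. Suppose that $g(\xi)\le E$ for each non-zero coefficient $\xi$. Then
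\[\bE\,g\bigl(F(u_1,\dots,u_j)\bigr)^{1/2}\le\kappa^{\log_2\ell}E^{1/2}.\]
\end{lemma}

\begin{proof}
We first show that, for fixed $a,b\in\fd^{-1}$,
\begin{equation}\label{onestep}\bE\,g(au+b)^{1/2}\le\kappa\min\bigl(g(a),g(b)\bigr)^{1/2}.\end{equation}
Identify the module $\fd^{-1}/\fq\fd^{-1}$ with $\cO_K/\fq$. By the Chinese remainder theorem, the expectation is a product over the prime powers $\fp^e$ that exactly divide $\fq$. Truncate valuations at $e$, and let $t=\min(v_\fp(a),v_\fp(b))$. For $1\le i\le e-t$, the condition $v_\fp(au+b)\ge t+i$ confines $u$ to at most one class modulo $\fp^i$. Its probability is therefore at most $2(N\fp)^{-i}$. Since $N\fp\ge3$, the factor at $\fp$ is at most
\[(N\fp)^{t/2}\Bigl(1+2\sum_{i\ge1}(N\fp)^{-i/2}\Bigr)\le(N\fp)^{t/2}\bigl(1+5(N\fp)^{-1/2}\bigr).\]
Multiplying over $\fp$ gives \eqref{onestep}.

We now use induction on the number of monomials. The case of one monomial is clear, because the $u_i$ are units. Otherwise some variable $X_i$ occurs in some, but not all, of the monomials. Write $F=X_iF_1+F_0$, where $F_0$ and $F_1$ are non-zero and free of $X_i$. One of them has at most $\ell/2$ monomials. Average over $u_i$ by \eqref{onestep}, and apply the induction hypothesis to that polynomial.
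\end{proof}

\begin{proposition}\label{random}
There is an absolute constant $t_0$ with the following property. Suppose that $q\ge Z^{t_0}$ and $2^j\ge Z^3$. Then the orbit of $z$ under the subgroup $\langle2,u_0,u_1,\dots,u_j\rangle$ of $G_\fq$ misses $\Omega$ with probability at most $q^{-1/50}$.
\end{proposition}

\begin{proof}
Write $q=Z^t$ and $k=\lfloor t/20\rfloor$. For $I\subset\{1,\dots,j\}$ put $u_I=\prod_{i\in I}u_i$ and $X_I=\prod_{i\in I}X_i$. Define
\[\Phi_s=2^{-j}\sum_I\Phi(R^su_0u_Iz),\qquad0\le s<k.\]
Recall that $R$ is a power of $2$. If the orbit misses $\Omega$, then every $\Phi_s$ is at most $-1$, by Lemma \ref{test}. So the probability in question is at most
\begin{equation}\label{moment}
\bE\prod_{s<k}|\Phi_s|^2=2^{-2jk}\sum\Bigl(\prod_{s<k}c_{\xi_s}\overline{c_{\xi_s'}}\Bigr)\,\bE\,\psi\bigl(F(u_1,\dots,u_j)u_0z\bigr).
\end{equation}
Here the sum runs over all choices of $\xi_s,\xi_s'\in\Xi$ and of subsets $I_s,I_s'$, and
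\[F=\sum_{s<k}R^s\bigl(\xi_sX_{I_s}-\xi_s'X_{I_s'}\bigr).\]

Each coefficient of $F$ has the form $\sum_{s<k}R^s\eta_s$, with $\eta_s\in\fd^{-1}$ and $\|\eta_s\|\le2P$. By \eqref{R},
\begin{equation}\label{lacunary}
\Bigl\|\sum_{s<r}R^s\eta_s\Bigr\|\le2P\,\frac{R^r-1}{R-1}<R^rD^{-1/d}\qquad(0\le r\le k).
\end{equation}
Comparing with \eqref{gap}, we see that the coefficient vanishes only if all the $\eta_s$ vanish. Hence $F=0$ exactly when $\xi_s=\xi_s'$ and $I_s=I_s'$ for every $s$. By \eqref{Z}, these terms contribute to \eqref{moment} the amount
\[\Bigl(2^{-j}\sum_{\xi\in\Xi}|c_\xi|^2\Bigr)^k\le(9Z^{-2})^k\le Z^{-k}.\]

Now let $F\ne0$. It has at most $2k$ monomials. By \eqref{lacunary} with $r=k$, each non-zero coefficient $\xi$ satisfies $g(\xi)\le N(\xi\fd)\le Z^k$. Average over $u_0$ by Lemma \ref{ramanujan}, and then over the other variables by Lemma \ref{sparse}. This gives
\[\bigl|\bE\,\psi\bigl(F(u_1,\dots,u_j)u_0z\bigr)\bigr|\le q^{-1/2}\kappa^{\log_2(4k)}Z^{k/2}.\]
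The weights in \eqref{moment} have total absolute value at most $(3Z)^{2k}\le Z^{3k}$. So \eqref{moment} is at most
\[Z^{-k}+q^{-1/2}Z^{7k/2}\kappa^{\log_2(4k)}.\]

For $t\ge20$ we have $Z^{-k}\le q^{-1/40}$ and $Z^{7k/2}\le q^{7/40}$. By \eqref{kappa} and \eqref{Z}, $\log\kappa\le15t^{-1/2}\log q$. Thus $\kappa^{\log_2(4k)}\le q^{3/40}$ once $t$ exceeds an absolute constant. The bound becomes $q^{-1/40}+q^{-1/4}$, which is at most $q^{-1/50}$ if $t_0$ is large enough.
\end{proof}

\subsection{From random classes to prime ideals}

\begin{proof}[Proof of Theorem \ref{few}]
Put $C_1=\max(4,C_0t_0)$. Consider the ideals prime to $S_0$ that either have norm at most $T^{C_1}$ or are the annihilator of a point of $B$. By Corollary \ref{finite} there are finitely many. Let $\fQ$ be their product.

Let $j_0$ and $j_1$ be the least integers with
\[2^{j_0}\ge Z^3,\qquad2^{j_1}\ge2T^{3C_1+6}.\]
Both are $O(\log T)$, so we may assume that $j\ge j_1+200(j_0+1)$. Choose $g_1,\dots,g_j\in\Cl_\fQ$ independently and uniformly. Let $\Gamma\subset G_\fQ$ be the preimage of the subgroup that they generate. We consider two conditions.
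\begin{enumerate}
\item[(a)] For every $\fq\mid\fQ$ with $N\fq\le T^{C_1}$, the images of $g_1,\dots,g_{j_1}$ generate $\Cl_\fq$.
\item[(b)] For every $\fq\mid\fQ$ with $N\fq>T^{C_1}$, and every $z$ with annihilator $\fq$, the orbit $\langle2,\Gamma\rangle z$ meets $\Omega$.
\end{enumerate}

{\noindent\bf Step 1.} If (a) fails, then some non-trivial character of one of these groups $\Cl_\fq$ is trivial on $g_1,\dots,g_{j_1}$. For a given character this has probability at most $2^{-j_1}$. By \eqref{idealcount} there are at most $T^{3C_1+5}$ characters. So (a) fails with probability at most $1/(2T)$.

{\noindent\bf Step 2.} Fix $g_1,\dots,g_{j_1}$ satisfying (a). They generate $\Cl_K$, so we can choose, for each ideal class, an element of $\langle g_1,\dots,g_{j_1}\rangle$ that maps to it. For $i>j_1$, divide $g_i$ by the element chosen for its ideal class. The quotient is uniformly distributed in the image of $G_\fQ$. Lift it at random to $G_\fQ$. This produces at least $200(j_0+1)$ independent uniform elements of $G_\fQ$, all lying in $\Gamma$.

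Split them into $200$ blocks of $j_0+1$ elements, and apply Proposition \ref{random} to each block. A given pair $(\fq,z)$ then violates (b) with probability at most $(N\fq)^{-4}$. For each $\fq$ there are at most $N\fq$ points $z$. So (b) fails with probability at most
\[\sum_{N\fq>T^{C_1}}(N\fq)^{-3}\le T^{-C_1}\zeta_K(2)\le\frac1{2T}.\]
Hence (a) and (b) both hold with probability at least $1-1/T$.

{\noindent\bf Step 3.} Prime ideals are equidistributed in $\Cl_\fQ$. It therefore suffices to show that $S=S_0\cup\{\fp_1,\dots,\fp_j\}$ is $T$-saturated whenever the $\fp_i$ are prime to $\fQ$ and their classes $g_i$ satisfy (a) and (b).

Every element of $\Gamma$ is the residue of an $S$-unit. Indeed, if $\alpha\in\cO_K$ represents it, then $\alpha\cO_K=\gamma\prod\fp_i^{e_i}$ for some $\gamma\equiv1\pmod\fQ$, and $\alpha/\gamma$ is the required unit.

Let $m_S(x)\ge1/T$. We may assume that $x$ is integral at $S$. Let $z$ be its image in the torus, and put $\fq=\fq_S(x)$. Lemma \ref{avoid} shows that $z\in B$, so $\fq\mid\fQ$. The same lemma shows that $\langle2,\Gamma\rangle z$ misses $\Omega$. By (b), $N\fq\le T^{C_1}$. Now (a) and Lemma \ref{ray} give $m_S(x)=1/N\fq$.
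\end{proof}

\section{Inverting small primes}

\subsection{Effective bounds on denominators}

The following proposition does not depend on any hypothesis about zeros.

\begin{proposition}\label{denominators}
There is an absolute constant $C_2$ with the following property. Suppose that $S$ contains the primes above $2$ and at least $n$ primes of norm at most $Y$, where $Y\ge2$. Let $\nu$ be a positive integer such that
\begin{equation}\label{many}\Bigl(\frac{n^2}{\nu^2Y}\Bigr)^{\nu}\ge T^{C_2}.\end{equation}
Then $m_S(x)\ge1/T$ implies $N\fq_S(x)\le T^{C_2}Y^\nu$.
\end{proposition}

\begin{proof}
{\noindent\bf Step 1.} We construct many multipliers of small size. By \eqref{many}, $\nu\le n$. So there are at least $\binom n\nu\ge(n/\nu)^\nu$ ideals $\fa$ that are products of $\nu$ distinct primes of $S$ of norm at most $Y$. By Minkowski's theorem, each contains an element $a\ne0$ with $\|a\|^d\le\sqrt D\,N\fa$. Then $a\cO_K=\fa\fb$ with $N\fb\le\sqrt D$, and \eqref{idealcount} leaves at most $D^3$ possibilities for $\fb$.

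Taking the most frequent $\fb$, we obtain a set $\cA\subset\cO_K$ of non-zero elements whose ratios are $S$-units, with
\begin{equation}\label{A}
|\cA|^2\ge T^{C_2-6}Y^\nu,\qquad\|a\|\le V\quad(a\in\cA),\qquad V^d=\sqrt D\,Y^\nu.
\end{equation}
Put $U=RD^{1/d}V$. By \eqref{R},
\begin{equation}\label{U}U>V,\qquad U>D^{1/d},\qquad U>2PD^{2/d}V.\end{equation}

Let $m_S(x)\ge1/T$, and fix $a_0\in\cA$. After changing $x$ modulo $\cO_S$, we may assume that $y=x/a_0^2$ is integral at $S$.

{\noindent\bf Step 2.} We claim that for every $k\ge0$ there are $\delta_k,b_k\in\fd^{-1}$ with
\begin{equation}\label{approx}0<\|\delta_k\|\le2PV,\qquad\|2^k\delta_ky-b_k\|\le\frac1{5U}.\end{equation}

For $a,a'\in\cA$, the element $2^kaa'y$ is integral at $S$ and is an $S$-unit times $x$. By Lemma \ref{avoid}, its image lies outside $\Omega$. Summing the inequality of Lemma \ref{test} over $a$ and $a'$, we find $\xi\in\Xi$ with
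\[\Bigl|\sum_{a,a'\in\cA}\psi(2^k\xi aa'y)\Bigr|\ge\frac{|\cA|^2}{3Z}.\]
Apply the Cauchy--Schwarz inequality in $a$, and extend the range of $a$ to $\cO_K$ with the weight $W_{5U}$. By \eqref{W},
\begin{equation}\label{cauchy}
\frac{|\cA|^4}{9Z^2}\le|\cA|\,c_1^{-d}\sum_{a',a''\in\cA}\ \sum_{a\in\cO_K}W_{5U}(a)\,\psi\bigl(2^k\xi(a'-a'')ay\bigr).
\end{equation}
By Poisson summation, the innermost sum equals
\[D^{-1/2}\sum_{b\in\fd^{-1}}\widehat W_{5U}\bigl(b-2^k\xi(a'-a'')y\bigr).\]
When $a'=a''$ this is $D^{-1/2}(5U)^d$, by \eqref{gap} and \eqref{U}. If it vanished whenever $a'\ne a''$, then \eqref{cauchy} would give
\[|\cA|^2\le9Z^2(5U/c_1)^d\le T^{O(1)}Y^\nu.\]
This contradicts \eqref{A} if $C_2$ is large enough. So the sum is non-zero for some $a'\ne a''$. Since $\widehat W_{5U}$ is supported in the ball of radius $1/(5U)$, \eqref{approx} holds with $\delta_k=\xi(a'-a'')$.

{\noindent\bf Step 3.} Consecutive approximations must agree. The element
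\[\delta_kb_{k+1}-2\delta_{k+1}b_k=\delta_k(b_{k+1}-2^{k+1}\delta_{k+1}y)+2\delta_{k+1}(2^k\delta_ky-b_k)\]
lies in $\fd^{-2}$. By \eqref{approx} and \eqref{U}, its size $\|\cdot\|$ is at most $6PV/(5U)<D^{-2/d}$. So it vanishes, by \eqref{gap}. It follows that $b_k/\delta_k=2^kb_0/\delta_0$ for all $k$.

Now take norms in \eqref{approx}, and use $N(\delta_k)\ge1/D$. We get $2^{kd}N(y-b_0/\delta_0)\le D$ for all $k$. As $y-b_0/\delta_0$ belongs to $K$, it is zero. Thus $x\delta_0\fd=a_0^2b_0\fd\subset\cO_K$, so $\fq_S(x)$ divides the integral ideal $\delta_0\fd$. Its norm is at most
\[D(2PV)^d\le Z\sqrt D\,Y^\nu\le T^{C_2}Y^\nu,\]
provided $C_2\ge C_0+1$.
\end{proof}

\subsection{Small primes in ray class groups}

The next lemma is standard; for $\beta=\frac12$, see \cite{Ba90}. We include the proof to show that the constants do not depend on the degree.

\begin{lemma}\label{primes}
There are absolute constants $C_3,c_3>0$ with the following property. Suppose that $K$ satisfies $\mathrm H(\beta)$, and that $Y^{1-\beta}\ge C_3\log(DN\fq)$. Then there are at least $c_3Y/\log Y$ primes $\fp\nmid\fq$ of norm at most $Y$, and the primes with these two properties generate $\Cl_\fq$.
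\end{lemma}

\begin{proof}
We may assume that $Y\ge4$. Fix a non-zero smooth function $\phi$ with values in $[0,1]$ and support in $[\frac12,1]$, and let $\widetilde\phi$ be its Mellin transform. Let $\chi$ be a character of $\Cl_\fq$, induced by the primitive character $\chi^*$. The explicit formula reads
\[\sum_\fa\Lambda(\fa)\chi^*(\fa)\phi(N\fa/Y)=\mathbf 1_{\chi=1}\,\widetilde\phi(1)Y-\sum_\rho\widetilde\phi(\rho)Y^\rho,\]
where $\rho$ runs over all zeros of $L(s,\chi^*)$.

The trivial zeros have multiplicity at most $d$ and contribute $O(d)$. The number of non-trivial zeros with $|\im\rho-t|\le1$ is $O(\log(DN\fq)+d\log(|t|+2))$, by \cite[Lemma 5.4]{LO77}. Since $\widetilde\phi$ decays rapidly and $d\ll\log D$, they contribute $O(Y^\beta\log(DN\fq))$. On the left, the higher prime powers contribute $O(d\sqrt Y)$, and the primes dividing $\fq$ contribute $O(\log N\fq)$. Hence
\[\sum_{\fp\nmid\fq}\chi(\fp)\phi(N\fp/Y)\log N\fp=\mathbf 1_{\chi=1}\,\widetilde\phi(1)Y+O\bigl(Y^\beta\log(DN\fq)\bigr).\]

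If $C_3$ is large, the error is less than $\widetilde\phi(1)Y/2$. The case $\chi=1$ gives the count. For $\chi\ne1$ the sum differs from the sum for the trivial character, so $\chi(\fp)\ne1$ for one of the primes in it. Hence these primes generate $\Cl_\fq$.
\end{proof}

\subsection{Proof of the remaining results}

\begin{proof}[Proof of Theorem \ref{small}]
Let $Y$ be given by \eqref{Y}. For large $A$, Lemma \ref{primes} with $\fq=\cO_K$ shows that $S$ contains $n\ge c_3Y/\log Y$ primes of norm at most $Y$. Choose
\[\nu=\lceil C_2\log T\rceil\ \text{ if }\beta=\tfrac12,\qquad
\nu=\Bigl\lceil\frac{C_2\log T}{(2\beta-1)\log Y}\Bigr\rceil\ \text{ if }\beta>\tfrac12.\]
Since $T\ge3$, we have $\log Y\ll_\beta\log A\cdot\log\log T$. It follows in both cases that
\begin{equation}\label{size}\log T+\nu\log Y\ll_\beta\frac{\log A}A\,Y^{1-\beta}.\end{equation}
Consequently, if $A$ is large enough,
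\[\frac{n^2}{\nu^2Y}\ge\frac{c_3^2Y}{(\nu\log Y)^2}\ge e\,Y^{2\beta-1}.\]
By the choice of $\nu$, this gives \eqref{many} in both cases.

Let $m_S(x)\ge1/T$ and $\fq=\fq_S(x)$. Proposition \ref{denominators} and \eqref{size} give
\[\log(DN\fq)\le(C_2+1)\log T+\nu\log Y\le Y^{1-\beta}/C_3,\]
again for large $A$. By Lemma \ref{primes}, the primes of $S$ generate $\Cl_\fq$. Lemma \ref{ray} shows that $m_S(x)=1/N\fq$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
Apply Theorem \ref{few} with $T=D^4$ and $j=\lceil C\log T\rceil$. The tuples that contain a prime above $3$ have density zero, so we may avoid them. We obtain a $T$-saturated set $S$ with $|S|\le d+1+j\ll\log D$. It omits some prime above $3$, so $p_S\le3^d<T$. Part (1) now follows from \eqref{spectrum}.

If $\cO_S$ is norm-Euclidean, then it is principal, so $S$ generates $\Cl_K$. Thus $|S|$ is at least the $\ell$-rank of $\Cl_K$ for every prime $\ell$. Hajir \cite{H97} constructed infinite unramified towers of number fields in which the $\ell$-rank of the class group is at least a positive constant times the degree; see also \cite[\S4]{HM18}. In an unramified tower, $\log D_K$ is proportional to the degree. This proves (2).
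\end{proof}

\begin{proof}[Proof of Corollary \ref{localize}]
Inverting the rational primes up to $\max(Y,2)$ inverts the primes above $2$ and all primes of norm at most $Y$. Apply Theorem \ref{small} with $T=D$. For the first assertion take $\beta=\frac{31}{32}$, which is allowed by \cite{CT26}. For the second take $\beta=\frac12$.
\end{proof}

\end{document}
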